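# Quantum grassmannians by leading monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly, Lenagan and Rigal proved that the quantum grassmannian has a standard monomial basis, is the ring of coinvariants of quantum $SL_m$, is a noetherian domain of Gelfand–Kirillov dimension $m(n-m)+1$, and is a maximal order. We deduce all of this from one fact, proved directly: the leading monomial of a coinvariant encodes a semistandard tableau. The proof works over every field and for every $q\ne0$. It uses no relation between quantum minors.

## 1. Introduction

Let $k$ be a field, $q\in k^\times$ and $1\le m\le n$. The algebra $A=\mathcal O_q(M_{m,n})$ has generators $X_{ij}$ ($1\le i\le m$, $1\le j\le n$) and, for $i<h$ and $j<l$, the relations

$$
\begin{gathered}
X_{ij}X_{il}=qX_{il}X_{ij},\qquad X_{ij}X_{hj}=qX_{hj}X_{ij},\qquad X_{il}X_{hj}=X_{hj}X_{il},\\
X_{ij}X_{hl}-X_{hl}X_{ij}=(q-q^{-1})X_{il}X_{hj}.
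\end{gathered}
$$

The *quantum grassmannian* $G\subseteq A$ is the subalgebra generated by the maximal quantum minors

$$
[J]=\sum_{\sigma\in S_m}(-q)^{\ell(\sigma)}X_{1,j_{\sigma(1)}}\cdots X_{m,j_{\sigma(m)}},\qquad J=\{j_1<\dots<j_m\}\subseteq\{1,\dots,n\}.
$$

Order the sets $J$ componentwise. A *standard monomial* is a product $[J_1]\cdots[J_d]$ with $d\ge0$ and $J_1\le\dots\le J_d$.

Write $T_{ij}$ for the generators of $\mathcal O_q(M_m)$ and $D$ for its quantum determinant. We use two textbook facts about quantum matrices [BG, PW].

* **(F1)** $A$ is an iterated skew polynomial ring in the $X_{ij}$, taken in lexicographic order. In particular it is a noetherian domain, and the lexicographically ordered monomials form a basis.
* **(F2)** $\mathcal O_q(M_m)$ is a bialgebra with $\Delta(T_{ij})=\sum_hT_{ih}\otimes T_{hj}$ and $\varepsilon(T_{ij})=\delta_{ij}$, and $\Delta(D)=D\otimes D$. It coacts on $A$ by the algebra map $\lambda(X_{ij})=\sum_hT_{ih}\otimes X_{hj}$.

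Let $C\subseteq A$ be the subalgebra of *coinvariants* of $\mathcal O_q(SL_m)=\mathcal O_q(M_m)/(D-1)$. Thus $f\in C$ if the image of $\lambda(f)$ in $\mathcal O_q(SL_m)\otimes A$ is $1\otimes f$.

**Theorem** (Kelly–Lenagan–Rigal [KLR]).

1. *The standard monomials form a basis of $G$.*
2. *$G=C$.*
3. *$G$ is a noetherian domain.*
4. *$\operatorname{GKdim}G=m(n-m)+1$.*
5. *$G$ is a maximal order in its division ring of fractions $Q$. That is, if $R$ is a ring with $G\subseteq R\subseteq Q$ and $aRb\subseteq G$ for some nonzero $a,b\in G$, then $R=G$.*

### Previous proofs

In [KLR], part 1 rests on the generalised quantum Plücker relations and the basis theorem of [GL1]. Part 2 is deduced from the first fundamental theorem of [GLR], and part 3 from Fioresi's commutation relations between minors [F]. For part 5, the localisation of $G$ at an extreme minor is identified with a skew Laurent extension of quantum matrices ("dehomogenisation"). This is a maximal order by results in [MR], and $G$ is an intersection of two such localisations.

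Lenagan and Rigal [LR1, LR2] showed that $G$ is a quantum algebra with a straightening law and extended part 5 to quantum Schubert varieties. They use straightening and commutation laws, a quantum Muir law and dehomogenisation.

The work closest to ours is that of Rigal and Zadunaisky. Starting from straightening and commutation laws, they degenerate $G$ and its Richardson quotients to twisted semigroup algebras [RZ1]. They also determine which twisted affine semigroup algebras are maximal orders [RZ2]. Their degeneration of general quantum flag varieties [RZ3] uses canonical bases and assumes that $q$ is not a root of unity. For coinvariants at transcendental $q$, see also [FH, GL2].

### What is new

The contribution is the proof. The approaches above begin by finding out how quantum minors, or canonical basis elements, multiply. We instead determine the leading monomial of an arbitrary coinvariant from the coaction alone (Proposition 5). The only calculation needed takes place in $2\times2$ quantum matrices. Parts 1, 2, 3 and 5 then follow from the same lemma on cancelling leading terms, and part 4 is a count.

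This removes the Plücker relations, straightening, the commutation relations between minors, the antipode, dehomogenisation and all general theorems on maximal orders. The only inputs are (F1), (F2), Ore fractions and Dickson's lemma. I know of no earlier proof of the Theorem along these lines. We do not reprove the dehomogenisation isomorphism, which is no longer needed, or the later results on Schubert and Richardson varieties.

Several ideas are borrowed. Cancelling leading terms is the subduction of Robbiano and Sweedler [RS]. For $q=1$, the leading monomials of $G$ are described in [S, Chapter 3] using straightening, and deducing normality from an initial algebra is standard [CHV]. Also for $q=1$, Barnabei and Brini [BB] gave an elementary proof of part 2 using single tableaux. Lemma 4 is the familiar fact that highest weights are dominant. Proposition 5 is modelled on the lattice word condition in the Littlewood–Richardson rule.

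## 2. Leading exponents

Call the $X_{ij}$ *letters*. List them by going up each column, taking the columns from left to right:

$$
X_{m1},\dots,X_{11},\quad X_{m2},\dots,X_{12},\quad\dots,\quad X_{mn},\dots,X_{1n}.
$$

The *exponent* of a word is the matrix in $\mathbb N^{m\times n}$ that counts its letters. From now on, a *monomial* $X^\alpha$ means the word of exponent $\alpha$ whose letters appear in the listed order.

Give $\mathbb Z^{m\times n}$ the degree reverse lexicographic order. Thus $\alpha\prec\beta$ if $\alpha$ has smaller total degree, or if the total degrees agree and $\alpha$ has the *larger* entry at the last letter where they differ. This total order is translation invariant, and it well-orders $\mathbb N^{m\times n}$.

For $i<h$ and $j<l$, the last of the letters $X_{ij},X_{hl},X_{il},X_{hj}$ is $X_{il}$. Hence

$$
X_{il}X_{hj}\ \text{ has smaller exponent than }\ X_{ij}X_{hl}. \tag{1}
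$$

**Lemma 1.** *A word of exponent $\alpha$ is a nonzero multiple of $X^\alpha$ plus a linear combination of monomials $X^\beta$ with $\beta\prec\alpha$. The monomials form a basis of $A$.*

*Proof.* By the relations and (1), swapping two adjacent letters multiplies a word by a power of $q$, up to a multiple of a word of smaller exponent. The first claim follows by induction on $\alpha$. So the monomials of each total degree span that component of $A$. By (F1), their number equals its dimension. ∎

For $0\ne f\in A$, let $v(f)$ be the largest exponent of a monomial occurring in $f$. Lemma 1 gives

$$v(fg)=v(f)+v(g).$$

Let $F$ be the division ring of fractions of $A$. Since $F^\times$ is the group of fractions of the Ore monoid $A\setminus\{0\}$, the map $v$ extends to a group homomorphism $F^\times\to\mathbb Z^{m\times n}$. For a $k$-subspace $V\subseteq F$, write $v(V)$ for $v(V\setminus\{0\})$.

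**Lemma 2.** *Let $U\subseteq V\subseteq F$ be $k$-subspaces with $U\subseteq A$. If $v(V)\subseteq v(U)$, then $U=V$.*

*Proof.* Suppose not. As $v(V)\subseteq\mathbb N^{m\times n}$, we can choose $z\in V\setminus U$ with $v(z)$ least. Choose $u\in U$ with $v(u)=v(z)$, and $0\ne g\in A$ with $zg\in A$. The elements $zg$ and $ug$ of $A$ have the same leading monomial, so it cancels in $zg-c\,ug$ for some $c\in k$. Then $z-cu\in V\setminus U$ and $v(z-cu)\prec v(z)$, a contradiction. ∎

Let $S$ be the additive monoid of matrices $\alpha\in\mathbb N^{m\times n}$ that have equal row sums and satisfy

$$
\sum_{l\le j}\alpha_{i+1,l}\ \le\ \sum_{l<j}\alpha_{il}\qquad(1\le i<m,\ 1\le j\le n). \tag{2}
$$

**Lemma 3.** *The map $(J_1\le\dots\le J_d)\mapsto v([J_1]\cdots[J_d])$ is a bijection from the set of all such sequences onto $S$.*

*Proof.* By (1), removing an inversion from a term of $[J]$ increases its exponent. So $v([J])$ is the exponent of $X_{1j_1}\cdots X_{mj_m}$. This lies in $S$ because $j_i<j_{i+1}$. Hence the map takes values in $S$.

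Let $\alpha\in S$ have row sums $d$. For each $i$, let $\tau_{i1}\le\dots\le\tau_{id}$ be the sequence in which each $j$ appears $\alpha_{ij}$ times. The only possible preimage of $\alpha$ is given by $J_p=\{\tau_{1p},\dots,\tau_{mp}\}$, and it is a preimage provided $\tau_{ip}<\tau_{i+1,p}$ for all $i,p$. Put $j=\tau_{i+1,p}$. The left side of (2) is at least $p$, so the right side is too. This says that $\tau_{ip}<j$. ∎

## 3. The leading exponent of a coinvariant

Fix $i<m$, and put $x_j=X_{ij}$ and $y_j=X_{i+1,j}$. The *weight* $\operatorname{wt}u$ of a monomial $u$ is its number of $x$'s minus its number of $y$'s.

We restrict the coaction to a row operation on these two rows. Let $M=\mathcal O_q(M_2)$, and let $K$ be the skew polynomial domain $k\langle s^{\pm1},t\rangle/(st-qts)$. The defining relations show that there are algebra maps

$$
\mathcal O_q(M_m)\xrightarrow{\ \theta\ }M\xrightarrow{\ \pi\ }K
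$$

as follows. The map $\theta$ sends $(T_{hl})$ to the block diagonal matrix with blocks $I_{i-1}$, the matrix of generators of $M$, and $I_{m-i-1}$. The map $\pi$ sends the matrix of generators of $M$ to $\begin{pmatrix}s&0\\ t&s^{-1}\end{pmatrix}$.

Then $\rho=(\theta\otimes\mathrm{id})\lambda$ is a coaction of $M$ on $A$, as one sees on generators. The algebra map $\varphi=(\pi\otimes\mathrm{id})\rho:A\to K\otimes A$ is given by

$$
\varphi(x_j)=s\otimes x_j,\qquad \varphi(y_j)=s^{-1}\otimes y_j+t\otimes x_j,\qquad \varphi(z)=1\otimes z\ \text{ for all other letters } z.
$$

Since $\pi\theta(D)=1$, every $f\in C$ satisfies $\varphi(f)=1\otimes f$.

The letter $y_j$ immediately precedes $x_j$ in our list, and $x_jy_j=qy_jx_j$. So $\varphi$ acts on a monomial one column at a time, by

$$
\varphi(y_j^bx_j^a)=\sum_{e=0}^b c_e\otimes y_j^{b-e}x_j^{a+e},\qquad c_e\in K,\quad c_0=s^{a-b},\quad c_b=t^bs^a. \tag{3}
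$$

We use only the two extreme coefficients, which are never zero. This is why roots of unity and positive characteristic need no separate treatment.

Setting $t=0$ turns $\varphi(u)$ into $s^{\operatorname{wt}u}\otimes u$ for each monomial $u$. Therefore

$$
\varphi(g)=s^\mu\otimes g\quad\Longrightarrow\quad\text{every monomial of $g$ has weight }\mu. \tag{4}
$$

**Lemma 4.** *If $0\ne g\in A$ and $\varphi(g)=s^\mu\otimes g$ with $\mu\in\mathbb Z$, then $\mu\ge0$.*

*Proof.* First let $m=n=2$. Since $\varphi$ preserves the degree in each column, we may assume that $g$ is homogeneous of degrees $d_1,d_2$ in the two columns. By (4), its monomials have the form

$$
y_1^{b_1}x_1^{d_1-b_1}\,y_2^{b_2}x_2^{d_2-b_2},
$$

where $b=b_1+b_2$ is fixed and $\mu=d_1+d_2-2b$.

Take the monomial of $g$ with $b_1$ largest. By (3), its image under $\varphi$ contains $y_1^{b_1}x_1^{d_1-b_1}x_2^{d_2}$ with nonzero coefficient. The other monomials of $g$ have fewer letters $y_1$, so their images cannot cancel this term. As $\varphi(g)=s^\mu\otimes g$, the monomial $y_1^{b_1}x_1^{d_1-b_1}x_2^{d_2}$ occurs in $g$. Hence $b=b_1\le d_1$. Taking $b_2$ largest instead gives $b\le d_2$. So $\mu\ge0$.

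In general, write $\rho(g)=\sum_p h_p\otimes g_p$ with $h_p\in M$ and the $g_p$ linearly independent. Some $h_p$ is nonzero, since $g=\sum_p\varepsilon(h_p)g_p$. Let $\varphi_M=(\pi\otimes\mathrm{id})\Delta$, which is the map $\varphi$ for $m=n=2$. Coassociativity gives

$$
\sum_p\varphi_M(h_p)\otimes g_p=(\mathrm{id}\otimes\rho)\varphi(g)=\sum_p s^\mu\otimes h_p\otimes g_p .
$$

Thus $\varphi_M(h_p)=s^\mu\otimes h_p$ for every $p$, and the first case applies. ∎

**Proposition 5.** $v(C)\subseteq S$.

*Proof.* Let $0\ne f\in C$ and $\alpha=v(f)$. The coaction preserves total degree, so we may replace $f$ by its top homogeneous component. Fix $i<m$ and use the notation above. Since $\varphi(f)=1\otimes f$, (4) gives $\operatorname{wt}X^\alpha=0$. So rows $i$ and $i+1$ of $\alpha$ have equal sums.

Now fix $j$. Cut each monomial into a *head*, formed by the letters up to and including $x_j$ in our list, and a *tail*, formed by the later letters. Write

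$$X^\alpha=u\,x_j^r\,w,$$

where $w$ is the tail and $r=\alpha_{ij}$. Inequality (2) says exactly that $\operatorname{wt}u\ge0$.

Group the terms of $f$ by their tails, so that $f=\sum_{w'}f_{w'}w'$ with each $f_{w'}$ a linear combination of heads. Call one tail *lower* than another if it has the larger exponent at the last letter where they differ. This totally orders the tails. Since $f$ is homogeneous with leading monomial $X^\alpha$:

* **(a)** every tail other than $w$ that occurs in $f$ is lower than $w$;
* **(b)** every monomial of $f_w$ contains $x_j$ at least $r$ times, so $f_w=gx_j^r$ with $0\ne g\in A$.

By (3), $\varphi$ sends a head to a $K$-linear combination of heads. It sends a tail $w'$ to $s^{\operatorname{wt}w'}\otimes w'$ plus a $K$-linear combination of lower tails. A head times a tail is already a monomial, so no reordering is needed in $\varphi(f_{w'})\varphi(w')$. By (a), comparing the terms with tail $w$ in $\varphi(f)=1\otimes f$ therefore gives

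$$
\varphi(f_w)\,(s^{\operatorname{wt}w}\otimes1)=1\otimes f_w .
$$

Substitute $f_w=gx_j^r$ from (b), and use $\varphi(x_j)=s\otimes x_j$. Since $A$ is a domain, we can cancel $1\otimes x_j^r$ on the right. This yields

$$
\varphi(g)=s^{-r-\operatorname{wt}w}\otimes g=s^{\operatorname{wt}u}\otimes g .
$$

By Lemma 4, $\operatorname{wt}u\ge0$. ∎

## 4. Proof of the Theorem

**Parts 1 and 2.** The columns of $(X_{ij})$ indexed by $J$ satisfy the relations of $\mathcal O_q(M_m)$. So $\Delta(D)=D\otimes D$ gives $\lambda([J])=D\otimes[J]$, and hence $G\subseteq C$.

Let $U\subseteq G$ be the span of the standard monomials. By Lemma 3 they have distinct leading exponents, so they are linearly independent and $v(U)=S$. Proposition 5 and Lemma 2 now give

$$U=G=C,\qquad v(G)=S.$$

**Part 3.** $G$ is a domain because $A$ is. By Lemma 3, the monoid $S$ is generated by the finitely many elements $v([J])$. So there is a surjective monoid map $\mathbb N^N\to S$ for some $N$.

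Let $I$ be a nonzero left ideal of $G$. Dickson's lemma says that every subset of $\mathbb N^N$ has finitely many componentwise minimal elements. Applied to the preimage of $v(I)$, it gives nonzero $f_1,\dots,f_e\in I$ with

$$v(I)\subseteq\bigcup_p\,\bigl(S+v(f_p)\bigr)\subseteq v\Bigl(\sum_p Gf_p\Bigr).$$

By Lemma 2, $I=\sum_pGf_p$. The same argument applies to right ideals.

**Part 4.** We count chains, as in [KLR]. Put $r=m(n-m)+1$. The sum of the entries of $J$ takes $r$ values and increases strictly along a chain. Every $J$ other than the largest has an entry that can be raised by one. So the longest chain has $r$ elements.

Grade $G$ by giving each $[J]$ degree one, and let $c$ be the number of maximal chains. Every standard monomial is supported on a maximal chain, so part 1 gives

$$
\binom{d+r-1}{r-1}\le\dim G_d\le c\binom{d+r-1}{r-1}.
$$

Thus $\dim(G_0+\dots+G_d)$ grows like $d^r$, and $\operatorname{GKdim}G=r$.

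**Part 5.** By part 3, $Q$ exists, and it embeds in $F$. Let $G\subseteq R\subseteq Q$ be a ring with $aRb\subseteq G$, where $a,b\ne0$. For $0\ne z\in R$ and every $e\ge1$ we have $az^eb\in G$. Hence

$$
v(a)+e\,v(z)+v(b)\in S .
$$

By definition, $S$ is the set of integer points of a closed cone in $\mathbb R^{m\times n}$. Dividing by $e$ and letting $e\to\infty$ shows that the integer matrix $v(z)$ lies in that cone. So $v(R)\subseteq S=v(G)$, and Lemma 2 gives $R=G$. ∎
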